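# Transition hazards as limits of transition probabilities: a short proof of Overgaard's theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $P$ be the transition probability matrix of a finite-state jump process, not necessarily Markov, regarded as a function of a time interval. Overgaard (2019) proved that if $P-I$ has bounded variation and is upper continuous at the empty set, then the cumulative transition hazard is the strict additive transform of $P-I$. We give a short proof using only Fatou's lemma and dominated convergence. The main idea is to choose intervals that nearly attain the variation of a row, and to cut each one when the occupation probability first becomes small. The proof does not need the continuity hypothesis, and the remaining hypothesis is necessary.

## 1. The theorem

Let $U$ be a process on $[0,\tau]$ with càdlàg paths in $\{1,\dots,d\}$. Each path has finitely many jumps. Put $J=(0,\tau]$ and $p_j(t)=\Pr(U(t)=j)$. By dominated convergence, $p_j$ is càdlàg and $p_j(t-)=\Pr(U(t-)=j)$.

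An *interval* is a nonempty subinterval of $J$ of any type, possibly a single point. An interval $A$ with endpoints $s\le t$ has entrance and exit states

$$
U_A^{\rm in}=\begin{cases}U(s-),&s\in A,\\ U(s),&s\notin A,\end{cases}
\qquad
U_A^{\rm out}=\begin{cases}U(t),&t\in A,\\ U(t-),&t\notin A.\end{cases}
$$

The transition matrix $P(A)$ has entries

$$P_{jk}(A)=\Pr\big(U_A^{\rm out}=k\mid U_A^{\rm in}=j\big),$$

with $P_{jk}(A)=\mathbf 1\{j=k\}$ if the conditioning event has probability zero.

For $k\ne j$ and a Borel set $S\subseteq J$, let $F_{jk}(S)$ be the expected number of jumps from $j$ to $k$ at times in $S$. The cumulative transition hazard $\Lambda$ has entries

$$
\Lambda_{jk}(S)=\int_S\frac{F_{jk}(du)}{p_j(u-)}\quad(k\ne j),
\qquad
\Lambda_{jj}=-\sum_{k\ne j}\Lambda_{jk}.
$$

We use $1/0=\infty$ and $0\cdot\infty=0$. Once $\Lambda$ is shown to be finite, $F_{jk}$ gives no mass to $\{u:p_j(u-)=0\}$, so any other convention for $1/0$ gives the same $\Lambda$.

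A *partition* of a set is a finite family of disjoint intervals, called cells, whose union is that set. Its *mesh* is the greatest length of a cell. All matrix norms are equivalent, and we use the maximum absolute row sum. The function $P-I$ has *bounded variation* if $\sum_{B\in\mathcal B}\|P(B)-I\|$ is bounded over all partitions $\mathcal B$ of $J$.

**Theorem 1.** *Suppose that $P-I$ has bounded variation. Then $\Lambda$ is finite and is the strict additive transform of $P-I$. That is, for every $\varepsilon>0$ there is a partition $\mathcal A$ of $J$ such that*

$$
\sum_{B\in\mathcal B}\|P(B)-I-\Lambda(B)\|<\varepsilon
\quad\text{for every refinement }\mathcal B\text{ of }\mathcal A. \tag{1}
$$

## 2. Previous results and what is new

For Markov processes, the correspondence between transition probabilities of bounded variation and hazard measures goes back to Dobrushin [4]. See also Gill and Johansen [6, Theorem 15].

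Without the Markov property, Theorem 1 is the main result of Overgaard [10, Theorem 5]. He assumes in addition that $P-I$ is *upper continuous at* $\emptyset$, meaning that $P(A_n)\to I$ whenever $A_n\downarrow\emptyset$. His is the only earlier proof I know of. He deduces the matrix identity

$$
\lim_{\mathcal B}\ \prod_{B\in\mathcal B}P(B)=\prod_{u\in(0,t]}\big(I+\Lambda(du)\big), \tag{2}
$$

where the limit is over refinements of partitions of $(0,t]$, products are in time order, and the right side is a product integral. For the row vector $\mathbf p=(p_1,\dots,p_d)$ this gives

$$
\mathbf p(t)=\mathbf p(0)\prod_{u\in(0,t]}\big(I+\Lambda(du)\big). \tag{3}
$$

Identity (3) underlies the consistency of the Aalen–Johansen estimator of occupation probabilities in non-Markov models, studied by Datta and Satten [3] and Glidden [7]. Maltzahn et al. [8] use (2) and refer to [10] for its proof.

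Two later works give other routes to the statistical consequences. Bladt and Furrer [2, §2.1] prove (3) briefly from the forward integral equation, assuming only that $\Lambda$ is finite. Mao [9] explains the consistency through a finite-sample identity for the estimator. Neither argument gives (1) or (2). Example 4 below shows that both (1) and (2) can fail when $\Lambda$ is finite.

The difficulty in Theorem 1 is that the denominator $p_j$ may approach zero. Overgaard handles this by showing that the set where $p_j(t)$ and $p_j(t-)$ are both positive has finitely many components, and then controlling their endpoints. His proof uses:

- a duality between additive and multiplicative transforms (his Theorem 2);
- a theorem on Kolmogorov integrals of regulated functions (his Theorem 3);
- three lemmas on positivity and zeros of $p_j$, including a product-integral inequality (his Lemmas 7–9);
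- a continuity property of the variation, adapted from Dudley and Norvaiša [5, Proposition 3.50].

**What is new** is a proof that needs none of these ingredients and no continuity hypothesis. Small denominators are handled entirely by the cutting argument in Step 2 below.

Steps 1 and 3 use the fact that fine partitions separate the jumps of a path. Overgaard combines this fact with dominated convergence and Fatou's lemma for unconditional probabilities [10, Proposition 4 and the remark after it]. We apply it after dividing by the occupation probability. Choosing a family that nearly attains a variation is a classical device in real analysis.

Section 3 is the complete proof. Section 4 derives consequences and shows that the hypothesis is sharp.

## 3. Proof of Theorem 1

Fix a state $j$. All sums over $k$ run over $k\ne j$. Write

$$
p=p_j,\qquad r(A)=\Pr(U_A^{\rm in}=j),\qquad
q(A)=\sum_kP_{jk}(A)=1-P_{jj}(A),\qquad \lambda=\sum_k\Lambda_{jk}.
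$$

For $S\subseteq J$, let $v(S)$ be the supremum of $\sum_B q(B)$ over finite, possibly empty, families of disjoint intervals contained in $S$. Any such family extends to a partition of $J$, so $v(J)<\infty$. Joining two families gives

$$v(S)+v(J\setminus S)\le v(J). \tag{4}$$

Let $T_k$ be the random finite set of times in $J$ at which $U$ jumps from $j$ to $k$, and let $N=\sum_k\#T_k$. Define

$$
X_k(A)=\frac{\mathbf 1\{U_A^{\rm in}=j,\ U_A^{\rm out}=k\}}{r(A)},
\qquad
Y_k(S)=\sum_{u\in T_k\cap S}\frac1{p(u-)}.
$$

By the definitions, $\mathrm EX_k(A)=P_{jk}(A)$ and $\mathrm EY_k(S)=\Lambda_{jk}(S)$.

**Step 1.** *If $S$ is a finite union of intervals, then $\lambda(S)\le v(S)$.*

Let $\mathcal B_n$ be partitions of $S$ with mesh tending to zero, and let $B_n(u)$ be the cell containing $u\in S$. The number $r(B_n(u))$ is either $p(s_n)$ with $s_n<u$ or $p(s_n-)$ with $s_n\le u$, where $s_n\to u$. Hence

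$$r(B_n(u))\to p(u-). \tag{5}$$

Fix a path. For large $n$ no cell contains two of its jumps, and then

$$X_k(B)=\sum_{u\in T_k\cap B}\frac1{r(B_n(u))}\qquad\text{for all }B\in\mathcal B_n. \tag{6}$$

Thus $\sum_{B\in\mathcal B_n}X_k(B)\to Y_k(S)$ in $[0,\infty]$. Summing over $k$ and applying Fatou's lemma gives

$$\lambda(S)\le\liminf_n\sum_{B\in\mathcal B_n}q(B)\le v(S).$$

In particular, since $p\le1$, we have $\mathrm EN\le\lambda(J)<\infty$.

**Step 2.** *For every $\varepsilon>0$ there are $c>0$ and a finite union of intervals $K$ such that*

$$p(u-)\ge c\ \text{ for all }u\in K,\qquad v(J\setminus K)<\varepsilon.$$

Choose a finite family $\mathcal C$ of disjoint intervals with $\sum_{A\in\mathcal C}q(A)>v(J)-\varepsilon$. Discard those with $r(A)=0$, since they have $q(A)=0$. Let $c>0$ be smaller than every remaining $r(A)$.

Cut each $A\in\mathcal C$ as follows. If $p>c$ throughout $A$, put $A'=A$. Otherwise put

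$$t=\inf\{u\in A:p(u)\le c\},\qquad A'=A\cap(0,t].$$

Right continuity gives $p(t)\le c$. Also $t\in A$, since otherwise $t$ would be the excluded left endpoint of $A$ and $p(t)=r(A)>c$. So $A'$ has the same entrance state as $A$ and has exit state $U(t)$. Therefore $P_{jj}(A')\le p(t)/r(A)\le c/r(A)$. As $q(A)\le1$, in both cases

$$q(A')\ge q(A)-\frac c{r(A)}. \tag{7}$$

Every $u\in A'$ satisfies $p(u-)\ge c$. Indeed, either $u$ is the left endpoint of $A$ and $p(u-)=r(A)$, or $p>c$ immediately to the left of $u$.

Let $K=\bigcup_{A\in\mathcal C}A'$. For small enough $c$, (7) gives $v(K)\ge\sum_{A\in\mathcal C}q(A')>v(J)-\varepsilon$. By (4), $v(J\setminus K)<\varepsilon$.

**Step 3.** *Conclusion.*

Take $\varepsilon$, $c$ and $K$ as in Step 2, and put $e(B)=\sum_k|P_{jk}(B)-\Lambda_{jk}(B)|$. By Step 1, every partition $\mathcal B$ of $J\setminus K$ satisfies

$$\sum_{B\in\mathcal B}e(B)\le v(J\setminus K)+\lambda(J\setminus K)<2\varepsilon. \tag{8}$$

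Every interval $B\subseteq K$ has $r(B)\ge c$. Indeed, if $s$ is its left endpoint, then $r(B)=p(s-)$ when $s\in B$, and $r(B)=p(s)=\lim_{u\downarrow s}p(u-)$ otherwise.

Let $\mathcal B_n$ be any partitions of $K$ with mesh tending to zero, and put

$$Z_n=\sum_{B\in\mathcal B_n}\sum_k|X_k(B)-Y_k(B)|.$$

By (5) and (6), $Z_n\to0$ on every path. A cell entered in state $j$ and exited in another state contains a jump out of $j$, so $Z_n\le2N/c$. Dominated convergence gives

$$\sum_{B\in\mathcal B_n}e(B)\le\mathrm EZ_n\to0.$$

The sequence was arbitrary, so there is $\delta>0$ such that $\sum_Be(B)<\varepsilon$ for every partition of $K$ with mesh below $\delta$. Let $\mathcal A_j$ consist of one such partition together with any partition of $J\setminus K$. By (8), every refinement of $\mathcal A_j$ has $\sum_Be(B)<3\varepsilon$.

Row $j$ of $P(B)-I-\Lambda(B)$ sums to zero, so its absolute sum is at most $2e(B)$. A common refinement $\mathcal A$ of $\mathcal A_1,\dots,\mathcal A_d$ therefore satisfies (1) with $6d\varepsilon$ in place of $\varepsilon$. ∎

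## 4. Consequences and sharpness

When $\Lambda$ is finite, put $m=2\sum_j\sum_{k\ne j}\Lambda_{jk}$. This is a finite measure with $\|\Lambda(S)\|\le m(S)$. The product integral over an interval $A$ is given by the Peano series [6]

$$
\Pi(A)=\prod_{u\in A}\big(I+\Lambda(du)\big)
=I+\sum_{n\ge1}\ \int_{u_1<\dots<u_n\text{ in }A}\Lambda(du_1)\cdots\Lambda(du_n).
$$

The multiplicative conclusions of [10] follow from Theorem 1 by standard estimates, which we include for completeness.

**Corollary 2.** *Suppose that $P-I$ has bounded variation. Then $\Pi$ is the strict multiplicative transform of $P$: it is multiplicative over adjacent intervals, and*

$$\sum_{B\in\mathcal B}\|P(B)-\Pi(B)\|\to0 \tag{9}$$

*over refinements of partitions of $J$. For every interval $A$, $\prod_{B\in\mathcal B}P(B)\to\Pi(A)$ over refinements of partitions of $A$. In particular, (2) and (3) hold.*

*Proof.* The $n$th term of the series has norm at most $m(A)^n/n!$, so $\|\Pi(A)\|\le C:=e^{m(J)}$. If $A_2$ immediately follows $A_1$, splitting each integral according to how many $u_i$ lie in $A_1$ gives $\Pi(A_1\cup A_2)=\Pi(A_1)\Pi(A_2)$.

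For $n\ge2$, the $n$th term also has norm at most

$$(m\otimes m)\{u_1<u_2\text{ in }A\}\cdot\frac{m(J)^{n-2}}{(n-2)!}.$$

Hence a partition $\mathcal B$ of $J$ with mesh at most $\delta$ satisfies

$$\sum_{B\in\mathcal B}\|\Pi(B)-I-\Lambda(B)\|\le C\,(m\otimes m)\{0<u_2-u_1\le\delta\}.$$

The right side tends to zero as $\delta\downarrow0$. Together with (1), this proves (9).

Let $B_1,\dots,B_n$ be the cells of a partition of $A$, in time order. With $\Pi(\emptyset)=I$,

$$
P(B_1)\cdots P(B_n)-\Pi(A)
=\sum_{i=1}^nP(B_1)\cdots P(B_{i-1})\,\big[P(B_i)-\Pi(B_i)\big]\,\Pi(B_{i+1}\cup\dots\cup B_n).
$$

Stochastic matrices have norm one, so this difference has norm at most $C\sum_i\|P(B_i)-\Pi(B_i)\|$. By (9), it tends to zero over refinements.

Finally, the exit state of each cell is the entrance state of the next. For $A=(0,t]$, the law of total probability therefore gives $\mathbf p(0)P(B_1)\cdots P(B_n)=\mathbf p(t)$, as observed in [1] and [10]. Passing to the limit proves (3). ∎

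**Proposition 3.** *Suppose that $\Lambda$ is finite and is the strict additive transform of $P-I$. Then $P-I$ has bounded variation and is upper continuous at $\emptyset$.*

Thus the hypothesis of Theorem 1 is necessary, and it implies the continuity hypothesis in [10].

*Proof.* Take $\varepsilon$ and $\mathcal A$ as in (1), and let $D$ be the finite set of endpoints of cells of $\mathcal A$. Any finite family of disjoint intervals avoiding $D$ extends to a refinement of $\mathcal A$.

In any partition $\mathcal B$ of $J$, at most $\#D$ cells meet $D$. Since $\|P(B)-I\|\le2$ always,

$$\sum_{B\in\mathcal B}\|P(B)-I\|\le2\,\#D+\varepsilon+m(J).$$

If $A_n\downarrow\emptyset$, then $A_n$ eventually avoids $D$, and so $\|P(A_n)-I\|\le\varepsilon+m(A_n)$. Here $m(A_n)\to0$ and $\varepsilon$ is arbitrary. ∎

**Example 4 (finite hazards imply neither (1) nor (2)).** Take $\tau=1/2$. Let $W$ be a positive random integer with $w_n=\Pr(W=n)$ proportional to $2^{-n^2}$. Let $U$ start in state 1, jump to state 2 at time $1/(W+2)$, and jump to state 3 at time $1/W$.

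At every possible time $u$ of the first jump, $p_1(u-)\ge w_1$. The process is in state 2 just before time $1/n$ exactly when $W\in\{n-1,n\}$. Hence

$$
\Lambda_{12}(J)\le\frac1{w_1},\qquad
\Lambda_{23}(J)=\sum_{n\ge2}\frac{w_n}{w_{n-1}+w_n}<\infty,
$$

and $\Lambda$ is finite.

For $n\ge2$, put $G_n=\big(\tfrac1{n+2},\tfrac1n\big]$. The process enters $G_n$ in state 2 exactly when $W\in\{n,n+1\}$, and it then exits in state 3. So $P_{23}(G_n)=1$, whereas $\Lambda_{23}(G_n)\to0$. Given any partition of $J$, each $G_n$ with $n$ large is a cell of some refinement. Thus (1) fails.

All the matrices are upper triangular, so for such a refinement the $(2,2)$ entry of $\prod_BP(B)$ is zero. But

$$\Pi_{22}(J)=\prod_{n\ge2}\Big(1-\frac{w_n}{w_{n-1}+w_n}\Big)>0.$$

Thus (2) fails as well.

## References

1. O. O. Aalen, Ø. Borgan and H. Fekjær, Covariate adjustment of event histories estimated from Markov chains: the additive approach. *Biometrics* 57 (2001), 993–1001.
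2. M. Bladt and C. Furrer, Conditional Aalen–Johansen estimation. arXiv:2303.02119.
3. S. Datta and G. A. Satten, Validity of the Aalen–Johansen estimators of stage occupation probabilities and Nelson–Aalen estimators of integrated transition hazards for non-Markov models. *Statist. Probab. Lett.* 55 (2001), 403–411.
4. R. L. Dobrushin, Generalization of Kolmogorov's equations for Markov processes with a finite number of possible states (in Russian). *Mat. Sbornik* 33(75) (1953), 567–596.
5. R. M. Dudley and R. Norvaiša, *Concrete Functional Calculus*. Springer, 2011.
6. R. D. Gill and S. Johansen, A survey of product-integration with a view toward application in survival analysis. *Ann. Statist.* 18 (1990), 1501–1555.
7. D. V. Glidden, Robust inference for event probabilities with non-Markov event data. *Biometrics* 58 (2002), 361–368.
8. N. Maltzahn, R. Hoff, O. O. Aalen, I. S. Mehlum, H. Putter and J. M. Gran, A hybrid landmark Aalen–Johansen estimator for transition probabilities in partially non-Markov multi-state models. arXiv:2007.00974.
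9. L. Mao, Aalen–Johansen as an augmented IPCW estimator. arXiv:2611.32026.
10. M. Overgaard, State occupation probabilities in non-Markov models. *Math. Methods Statist.* 28 (2019), 279–290. Result numbers refer to arXiv:1905.13499.
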